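\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\title{The Sharp Liouville Theorem for Smooth Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a complete smooth metric measure space $(M^n,g,e^{-f}dvol)$ with nonnegative Bakry-\'Emery Ricci tensor, every $f$-harmonic function of growth $o(\sqrt{r\log\log r})$ is constant. Nothing is assumed about $f$, and for functions of subexponential growth a bound on one side is enough. The theorem comes with a gradient estimate whose constant is optimal. At the critical rate $\sqrt{r\log\log r}$ the $f$-harmonic functions form a space of dimension at most $n$. A convex potential on Euclidean space shows that the rate, the constant and the dimension bound are all sharp.
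\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a complete, connected, noncompact Riemannian manifold and let $f$ be a smooth function on $M$. With the measure $d\mu=e^{-f}dvol$ these form a complete smooth metric measure space. Its Bakry-\'Emery Ricci tensor is $Ric_f=Ric+\hess f$, its $f$-Laplacian is $\Delta_f=\Delta-\inner{\nabla f}{\nabla\,\cdot\,}$, and $u$ is called $f$-harmonic if $\Delta_fu=0$. We fix $q\in M$ and write $r=d(q,\cdot)$ and $u^\pm=\max(\pm u,0)$.

When $Ric\geq0$, a harmonic function is constant if it is positive \cite{Yau} or of sublinear growth \cite{CY}. Brighton \cite{Br} proved that bounded $f$-harmonic functions are constant when $Ric_f\geq0$. His gradient estimate, $\abs{\nabla u}(q)\leq CR^{-1/2}\sup_{B(q;2R)}\abs{u}$, in fact covers growth $o(\sqrt r)$. Munteanu and Wang \cite{MW} refined his method and showed that positive $f$-harmonic functions of subexponential growth are constant; see \cite{Lin} for non-gradient drifts. To our knowledge these are the best growth conditions known under $Ric_f\geq0$ alone. More is known under further hypotheses \cite{MW,Wu,KLLS}. In particular, sublinear growth suffices if $f$ is bounded \cite{MW}. On the other hand, fractional growth rates occur on the Bryant soliton and related manifolds \cite{Law}, and positivity alone is not enough, as Brighton's example shows.

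\begin{example}\label{ex}
On Euclidean $\R^n$ take $f=\epsilon x_1$ with $\epsilon>0$. Then $Ric_f=0$, and $e^{\epsilon x_1}$ is positive and $f$-harmonic.
\end{example}

In this paper we find the exact threshold. Our Liouville theorem contains both of the unconditional results above.

\begin{theorem}\label{liouville}
Let $(M,g,e^{-f}dvol)$ be a complete smooth metric measure space with $Ric_f\geq0$, and let $u$ be $f$-harmonic on $M$. If
\[
u^-=o\big(\sqrt{r\log\log r}\big)\qquad\text{and}\qquad\log(1+u^+)=o(r),
\]
then $u$ is constant. In particular, $u$ is constant if $\abs u=o(\sqrt{r\log\log r})$.
\end{theorem}

This is the case $A=0$ of a gradient estimate. It involves the volume entropy
\[
h=\limsup_{R\to\infty}\frac1R\log\mu(B(q;R)),
\]
which is finite when $Ric_f\geq0$ \cite{WW}.

\begin{theorem}\label{gradient}
Suppose $Ric_f\geq0$. Let $u$ be $f$-harmonic on $M$ with $\log(1+u^+)=o(r)$ and
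\[
A:=\limsup_{r\to\infty}\frac{u^-}{\sqrt{r\log\log r}}<\infty.
\]
Then
\begin{equation}\label{sharp}
\sup_M\abs{\nabla u}\leq\tfrac12A\sqrt h.
\end{equation}
\end{theorem}

There is also a local estimate, to be compared with Brighton's.

\begin{theorem}\label{local}
Suppose $Ric_f\geq0$. There is a constant $C$, depending only on $g$ and $f$ on $B(q;1)$, such that for $R\geq16$ every $f$-harmonic function on $B(q;2R)$ satisfies
\begin{equation}
\abs{\nabla u}(q)\leq\frac{C}{\sqrt{\log\log R}}\,\sup_{B(q;2R)}\frac{\abs u}{\sqrt{1+r}}.
\end{equation}
\end{theorem}

At the critical rate we have an analog of the theorem of Li and Tam \cite{LT} on harmonic functions of linear growth. Let $\mathcal H$ be the space of $f$-harmonic functions on $M$ with $\abs u=O(\sqrt{r\log\log r})$, constants included.

\begin{theorem}\label{dimension}
If $Ric_f\geq0$, then $\dim\mathcal H\leq n$.
\end{theorem}

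One example shows that all four theorems are sharp.

\begin{theorem}\label{example}
For each $n\geq2$ there is a smooth convex function $f$ on Euclidean $\R^n$, with bounded Hessian and $h=1$, that admits $f$-harmonic functions $u_1,\dots,u_{n-1}$ which are linearly independent modulo constants and satisfy
\[
\sup\abs{\nabla u_i}=1,\qquad\limsup_{r\to\infty}\frac{u_i^\pm}{\sqrt{r\log\log r}}=2.
\]
\end{theorem}

Thus the first $o$ in Theorem~\ref{liouville} cannot be replaced by $O$, even on the flat plane. By Example~\ref{ex}, neither can the second. Theorems~\ref{local} and~\ref{example} also decide the question for irregular growth rates.

\begin{corollary}\label{cor}
Let $n\geq2$ and let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing. The following are equivalent.
\begin{enumerate}
\item[(a)] On every complete $n$-dimensional smooth metric measure space with $Ric_f\geq0$, every $f$-harmonic function with $\abs u=O(\omega(r)\sqrt r)$ is constant.
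\item[(b)] $\liminf_{R\to\infty}\omega(R)/\sqrt{\log\log R}=0$.
\end{enumerate}
\end{corollary}

The rate comes from the law of the iterated logarithm. The diffusion $X_t$ generated by $\Delta_f$ leaves $q$ with speed at most $h$. If $\abs{\nabla u}$ were close to $1$ along its path, the martingale $u(X_t)$ would have fluctuations of size $2\sqrt{t\log\log t}$. The difficulty is that no lower bound for $\abs{\nabla u}$ along the path is available. We therefore apply the maximum principle on the set where $\abs{\nabla u}$ is large. The barrier is an integral of exponentials in $u$ and $r$. This device is the method of mixtures of Robbins and Siegmund \cite{RS}, introduced for boundary crossing problems of Brownian motion. The example in the last section is built from one of their mixtures.

\begin{remark}
The proofs of Theorems~\ref{liouville} and~\ref{local} use only the Bochner formula and the maximum principle. They apply without change to $\Delta-\inner{Z}{\nabla\,\cdot\,}$ for any smooth vector field $Z$ with $Ric+\frac12\mathcal L_Zg\geq0$.
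\end{remark}

\section{Proof of Theorems 1 and 2}

We first show that $\abs{\nabla u}=o(\log r)$. We then compare $\abs{\nabla u}$ with small multiples of a barrier that grows at least like $\log r$, which proves Theorem~\ref{liouville}. Finally we obtain the constant in \eqref{sharp} by replacing the distance function with a heat average of it.

Assume $Ric_f\geq0$, and put
\[
\rho=\sqrt{1+r^2},\qquad\Psi(s)=\sqrt{(s+e^e)\log\log(s+e^e)}.
\]
The function $\Psi$ is smooth and increasing on $[0,\infty)$. It is concave, being a geometric mean of positive concave functions, and $\Psi(s)\sim\sqrt{s\log\log s}$. The letter $C$ denotes constants that may change from line to line.

For an $f$-harmonic function $u$ we write $w=\abs{\nabla u}$. The Bochner formula
\[
\tfrac12\Delta_f\abs{\nabla\varphi}^2=\abs{\hess\varphi}^2+\inner{\nabla\varphi}{\nabla\Delta_f\varphi}+Ric_f(\nabla\varphi,\nabla\varphi)
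\]
and the inequality $\abs{\nabla w}\leq\abs{\hess u}$ give $\Delta_fw\geq0$ wherever $w>0$. Hence, for a $C^2$ function $F$,
\begin{equation}\label{mp}
\text{if $w-F$ has a local maximum at $p$ and $w(p)>0$, then }\Delta_fF(p)\geq0.
\end{equation}

Let $a>0$. We call a continuous function $\sigma\geq1$ \emph{$a$-admissible} if near each $p\in M$ there is a $C^2$ function $\tilde\sigma\geq\sigma$ with
\[
\tilde\sigma(p)=\sigma(p),\qquad\abs{\nabla\tilde\sigma}(p)\leq2,\qquad\Delta_f\tilde\sigma(p)\leq a.
\]
The Bochner formula applied to a distance function shows that its $f$-Laplacian is nonincreasing along minimizing geodesics from the base point; this is the comparison theorem of Wei and Wylie \cite{WW}. So outside a small ball about $q$, on which $\rho$ is smooth, $\Delta_fr$ is bounded by its maximum on the boundary of that ball. At a cut point we use Calabi's support function $\epsilon+d(\gamma(\epsilon),\cdot)$, where $\gamma$ is a minimizing geodesic from $q$. It follows that $\rho$ is $\alpha$-admissible, with support functions of gradient at most $1$, for some $\alpha\geq1$ that depends only on $g$ and $f$ on $B(q;1)$.

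Every barrier $F$ in this section and the next is nondecreasing in $\rho$ or $\sigma$. At a maximum point of $w-F$ we may therefore replace $\rho$ or $\sigma$ by a support function, and we do so without comment.

The first lemma is essentially the local estimate of Munteanu and Wang \cite[Section 3]{MW}, which refines that of \cite{Br}. We include a short proof.

\begin{lemma}\label{lem:log}
Let $R,D\geq1$, and let $v$ be $f$-harmonic near $\{\rho\leq2R\}$ with $1\leq v\leq e^D$ on that set. Then
\[
\abs{\nabla v}\leq C(\alpha)\Big(\frac DR+\sqrt{\frac DR}\,\Big)v\qquad\text{on }\{\rho\leq R\}.
\]
\end{lemma}

\begin{proof}
Let $w=\abs{\nabla v}$, $\eta=1-\rho/(2R)$ and $\Phi(v)=v(2D-\log v)$. Then
\[
Dv\leq\Phi\leq2Dv,\qquad0\leq\Phi'\leq2D,\qquad\Phi''=-1/v.
\]
Let $Q$ be the maximum of $\eta w/\Phi(v)$ on $\{\rho\leq2R\}$. We may assume $Q>0$, so that it is attained at an interior point $p$. By \eqref{mp} with $F=Q\Phi(v)/\eta$, at $p$ we have
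\[
0\leq\Delta_f\frac{\Phi(v)}{\eta}\leq-\frac{w^2}{v\eta}+\frac{2Dw}{R\eta^2}+Dv\Big(\frac{\alpha}{R\eta^2}+\frac1{R^2\eta^3}\Big).
\]
Multiplying by $\eta^3/v$, we see that $\xi=(\eta w/v)(p)$ satisfies $\xi^2\leq2D\xi/R+(\alpha+1)D/R$. Thus $\xi\leq2D/R+\sqrt{(\alpha+1)D/R}$. Since $Q\leq\xi/D$, on $\{\rho\leq R\}$ we have $w\leq2Q\Phi(v)\leq4\xi v$.
\end{proof}

\begin{lemma}\label{lem:apriori}
Under the hypotheses of Theorem~\ref{gradient}, $w=o(\log\rho)$.
\end{lemma}

\begin{proof}
We first show that $u$ has polynomial growth. After scaling $u$ we may assume $u\geq-\rho$. Put $v=u+2\rho\geq\rho$. Given $p$, let $R=\rho(p)$ and apply Lemma~\ref{lem:log} to $u+2R+1$. By the subexponential bound we may take $D=o(R)$, so $w=o(v)$ at infinity.

Let $K=10\sqrt\alpha$, $0<\epsilon<1$ and $\Phi(v)=\epsilon v+Kv^{3/4}$. Then $w-\Phi(v)\to-\infty$ at infinity. If this function is positive somewhere, it has a positive maximum. At the maximum point $w>Kv^{3/4}\geq4$, so $\abs{\nabla v}\geq w-2\geq w/2$. Therefore
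\[
\Delta_f\Phi(v)\leq2\alpha\Phi'(v)+\tfrac14\Phi''(v)w^2\leq4\alpha K-\tfrac3{64}K^3v^{1/4}<0,
\]
which contradicts \eqref{mp}. Letting $\epsilon\to0$ gives $w\leq Kv^{3/4}$. Hence $\abs{\nabla v}\leq(K+2)v^{3/4}$ almost everywhere. So $v^{1/4}$ is Lipschitz, and $u\leq C\rho^4$.

We also have $u\geq-C_0\Psi(\rho)$ for some $C_0$. For $\rho(p)$ large let $R=\rho(p)^8$, so that $u(p)\leq C\sqrt R$. Apply Lemma~\ref{lem:log} to $u+C_0\Psi(2R)+1$, with $D=C\log R$. This gives
\[
w(p)\leq C\sqrt{\frac{\log R}{R}}\,\big(\sqrt R+\Psi(2R)\big)\leq C\sqrt{\log R\,\log\log R}=o(\log\rho(p)).\qedhere
\]
\end{proof}

We now introduce the main barrier.

\begin{lemma}\label{lem:barrier}
Let $u$ be $f$-harmonic on an open set, let $\sigma$ be $a$-admissible, and let $b,\delta>0$. Define
\begin{equation}\label{W}
W=\int_0^\delta\Big(1-e^{-\lambda u-\lambda^2b\sigma}\Big)\frac{d\lambda}{\lambda}.
\end{equation}
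\begin{enumerate}
\item[(i)] If $\epsilon>0$ and $w-\epsilon W$ has a local maximum at $p$, then $w(p)\leq\sqrt{ab}+2\delta b$.
\item[(ii)] At any point where $u\geq-z\sqrt\sigma$ with $z\geq0$,
\[
W\geq\log^+(\delta\sqrt\sigma)-e^z-\sqrt{\pi/b}\;e^{z^2/(4b)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $W$ is a smooth function of $(u,\sigma)$ and is increasing in both variables. Suppose that $w(p)>\sqrt{ab}+2\delta b$. For $0<\lambda\leq\delta$ put $\phi=\lambda u+\lambda^2b\sigma$. At $p$ we have
\[
\Delta_f\phi\leq\lambda^2ab,\qquad\abs{\nabla\phi}\geq\lambda(w-2\delta b)>\lambda\sqrt{ab}.
\]
Thus $\Delta_f(1-e^{-\phi})=e^{-\phi}(\Delta_f\phi-\abs{\nabla\phi}^2)<0$. Integrating in $\lambda$ gives $\Delta_fW(p)<0$, so (i) follows from \eqref{mp}.

For (ii), the substitution $s=\lambda\sqrt\sigma$ gives
\[
W\geq\int_0^{\delta\sqrt\sigma}\big(1-e^{sz-bs^2}\big)\frac{ds}s.
\]
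For $s\leq1$ the integrand is at least $(1-e^{sz})/s\geq-e^z$. For $s\geq1$ it is at least $1/s-e^{sz-bs^2}$. Finally, $\int_\R e^{sz-bs^2}ds=\sqrt{\pi/b}\,e^{z^2/(4b)}$.
\end{proof}

\begin{proposition}\label{prop}
Let $u$ satisfy the hypotheses of Theorem~\ref{gradient}. Suppose that $\sigma$ is $a$-admissible, that $\inf\sigma/\rho>0$, and that $u\geq-B\Psi(\sigma)-C$ for some constants $B,C>0$. Then $w\leq\frac12B\sqrt a$ on $M$.
\end{proposition}

\begin{proof}
Fix $b>B^2/4$ and $\delta>0$, and define $W$ by \eqref{W}. In Lemma~\ref{lem:barrier}(ii) we may take $z$ with $z^2=(B^2+o(1))\log\log\sigma$ as $\sigma\to\infty$. Then
\[
e^z=(\log\sigma)^{o(1)},\qquad e^{z^2/(4b)}=(\log\sigma)^{B^2/(4b)+o(1)},
\]
and both are $o(\log\sigma)$. So $W\geq\frac13\log\sigma$ outside a compact set, and in particular $W$ is bounded below. By Lemma~\ref{lem:apriori}, for each $\epsilon>0$ the function $w-\epsilon W$ tends to $-\infty$ at infinity and so attains its maximum. Lemma~\ref{lem:barrier}(i) now gives
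\[
w-\epsilon W\leq\sqrt{ab}+2\delta b-\epsilon\inf_MW\qquad\text{on }M.
\]
Let $\epsilon\to0$, then $\delta\to0$ and $b\to B^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liouville}]
Under the hypotheses of Theorem~\ref{gradient}, Proposition~\ref{prop} applies with $\sigma=\rho$ and any $B>A$. Hence
\begin{equation}\label{lipschitz}
\sup_M\abs{\nabla u}\leq\tfrac12A\sqrt\alpha.
\end{equation}
In Theorem~\ref{liouville} we have $A=0$.
\end{proof}

It remains to replace $\alpha$ by $h$ in \eqref{lipschitz}. Let $P_t$ be the minimal heat semigroup of $\Delta_f$, which is symmetric with respect to $\mu$. We use Bakry's theorem that $Ric_f\geq0$ implies $P_t1=1$ and $\abs{\nabla P_t\varphi}\leq P_t\abs{\nabla\varphi}$ for $\varphi\in C_c^\infty(M)$; see \cite{BGL,Wang}. The maximum principle on an exhaustion of $M$ gives
\begin{equation}\label{Prho}
P_t\rho\leq\rho+\alpha t.
\end{equation}
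By truncation and approximation, it follows that for any Lipschitz function $\varphi$, $P_t\varphi$ is a smooth solution of the heat equation for $t>0$, with Lipschitz constant at most that of $\varphi$. Moreover, a Lipschitz $f$-harmonic function satisfies $P_tu=u$. Indeed, by It\^o's formula $u(X_t)$ is a local martingale with quadratic variation at most $Ct$, hence a martingale.

Define
\[
\Lambda(t)=P_t\rho(q),\qquad\ell=\liminf_{t\to\infty}\Lambda(t)/t.
\]
The next inequality, between speed and volume growth, is familiar for covers of compact manifolds (see \cite{LW}). We prove it here by Davies' method of exponential weights \cite{Da}.

\begin{lemma}\label{lem:speed}
$\ell\leq h$.
\end{lemma}

\begin{proof}
Fix $a>h$, so that $\int e^{-ar}d\mu<\infty$. Fix $\beta>1$ and let $\beta'=\beta/(\beta-1)$. Choose $0\leq\varphi\in C_c^\infty(M)$ with $\int\varphi\,d\mu=1$. On a smooth bounded domain $\Omega$ containing the support of $\varphi$, let $v=P_t^\Omega\varphi+\epsilon$, where $P^\Omega_t$ is the Dirichlet semigroup and $\epsilon>0$. Put
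\[
E(t)=\int_\Omega v^\beta e^{2(\beta-1)ar}d\mu.
\]
The outward normal derivative of $v$ is nonpositive, so integration by parts gives
\[
E'\leq\beta(\beta-1)\int_\Omega\big(-v^{\beta-2}\abs{\nabla v}^2+2av^{\beta-1}\abs{\nabla v}\big)e^{2(\beta-1)ar}d\mu\leq\beta(\beta-1)a^2E.
\]
Integrate in $t$, let $\epsilon\to0$, and let $\Omega$ exhaust $M$. H\"older's inequality then yields
\[
\int e^{ar/\beta'}P_t\varphi\,d\mu\leq\Big(\int(P_t\varphi)^\beta e^{2(\beta-1)ar}d\mu\Big)^{1/\beta}\Big(\int e^{-ar}d\mu\Big)^{1/\beta'}\leq Ce^{(\beta-1)a^2t}.
\]
Since $P_t\varphi\,d\mu$ is a probability measure, Jensen's inequality gives $\int\rho\,P_t\varphi\,d\mu\leq\beta at+C$. The left side equals $\int\varphi\,P_t\rho\,d\mu$, which is at least $\Lambda(t)-C$ because $P_t\rho$ is $1$-Lipschitz. Thus $\ell\leq\beta a$. Let $\beta\to1$ and $a\to h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gradient}]
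Fix $a>\ell$ and $B>A$. Choose $T>0$ and $\epsilon\in(0,1)$ with $\Lambda(T)/T+\epsilon\alpha\leq a$, and set
\[
\sigma_0=\frac1T\int_1^{T+1}P_t\rho\,dt,\qquad\sigma=\sigma_0+\epsilon\rho.
\]
The function $\sigma_0$ is smooth, $1$-Lipschitz and at least $1$. Since $P_T\rho$ is $1$-Lipschitz, we have $P_T\rho\leq\Lambda(T)+\rho$. Therefore
\[
\Delta_f\sigma_0=\frac1TP_1(P_T\rho-\rho)\leq\frac{\Lambda(T)}T,
\]
and $\sigma$ is $a$-admissible.

By \eqref{lipschitz} $u$ is Lipschitz, so $P_tu=u$. Average the inequality $u\geq-B\Psi(\rho)-C$ with $\frac1T\int_1^{T+1}P_t\,dt$. By Jensen's inequality for the concave function $\Psi$,
\[
u\geq-B\Psi(\sigma_0)-C\geq-B\Psi(\sigma)-C.
\]
Proposition~\ref{prop} gives $w\leq\frac12B\sqrt a$. Letting $a\to\ell$ and $B\to A$, we obtain
\begin{equation}\label{speedestimate}
\sup_M\abs{\nabla u}\leq\tfrac12A\sqrt\ell,
\end{equation}
and Lemma~\ref{lem:speed} completes the proof.
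\end{proof}

\section{Proof of Theorem 3}

We use the same barrier on a bounded domain. Lemma~\ref{lem:log} controls the gradient on the boundary.

\begin{proof}[Proof of Theorem~\ref{local}]
Let $k=\sqrt{\log\log R}\geq1$. Since $r<\rho$ and $1+r\leq2\rho$, it suffices by scaling to show that $w(q)\leq C$ whenever $\abs u\leq k\sqrt\rho$ on $\{\rho\leq2R\}$. All constants in this proof depend only on $\alpha$.

Lemma~\ref{lem:log}, applied to $2+u/(k\sqrt{2R})$ with $D=2$, gives $w\leq C_1k$ on $\{\rho\leq R\}$. Define $W$ by \eqref{W} with $\sigma=\rho$ and $b=\delta=1$. By Lemma~\ref{lem:barrier}(ii),
\[
W+E\geq\tfrac12\log\rho\geq0,\qquad\text{where }E=e^k+\sqrt\pi\,e^{k^2/4}\leq C\sqrt{\log R}.
\]
Take $\epsilon=2C_1k/\log R$. Then $w-\epsilon(W+E)$ is nonpositive on $\{\rho=R\}$. By Lemma~\ref{lem:barrier}(i) it is at most $\sqrt\alpha+2$ at an interior maximum. So it is at most $\sqrt\alpha+2$ on all of $\{\rho\leq R\}$. Also $W(q)\leq\int_0^1(u(q)+\lambda)\,d\lambda\leq k+1$. Therefore
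\[
w(q)\leq\sqrt\alpha+2+\frac{2C_1k}{\log R}\big(k+1+C\sqrt{\log R}\big)\leq C.\qedhere
\]
\end{proof}

\section{Proof of Theorem 4}

We follow the idea of Li and Tam \cite{LT}, and of Li's proof by the heat semigroup \cite{Li}, of using the mean of $\abs{\nabla u}^2$ at infinity as a Euclidean norm. That idea gives the bound $n+1$. To gain one dimension we show that $n$ independent gradients force $\ell=0$.

We need the following consequence of It\^o's formula, obtained by stopping on an exhaustion of $M$. If $F_t$ is bounded and smooth on $[0,T]\times M$, and $(\partial_t+\Delta_f)F_t\geq G_t\geq0$ with $G_t$ continuous, then
\begin{equation}\label{dynkin}
P_TF_T\geq F_0+\int_0^TP_tG_t\,dt.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Let $u\in\mathcal H$. By Theorem~\ref{gradient} $w^2$ is bounded, and $\Delta_fw^2\geq2\abs{\hess u}^2$. By \eqref{dynkin}, $P_tw^2$ increases with $t$. Its limit is bounded and invariant under $P_t$, hence $f$-harmonic, hence constant. Since $w^2\leq P_tw^2\leq\sup w^2$, we find
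\[
\|u\|^2:=\sup_M\abs{\nabla u}^2=\lim_{t\to\infty}P_t\abs{\nabla u}^2(q).
\]
The right side is a quadratic form in $u$, so $\|\cdot\|$ is a Euclidean norm on $\mathcal H/\R$.

Suppose that $\dim\mathcal H>n$. Choose orthonormal $u_1,\dots,u_n$ and let $U=(u_1,\dots,u_n):M\to\R^n$. For each unit vector $c\in\R^n$ we have $\abs{\nabla\inner cU}\leq1$, so all singular values of $dU$ are at most $1$. Moreover $P_t(n-\abs{dU}^2)(q)\to0$. Let $S=\{\abs{dU}^2<n-\frac34\}$. Then
\begin{equation}\label{U}
P_t1_S(q)\to0\quad\text{as }t\to\infty,\qquad\int_0^\infty P_t\abs{\hess U}^2(q)\,dt\leq\frac n2,
\end{equation}
where the second statement follows from \eqref{dynkin}. Outside $S$ all $n$ singular values are at least $\frac12$. Since $dU(\nabla f)=\Delta U$, this gives
\[
\abs{\nabla f}\leq2\abs{\Delta U}\leq2\sqrt n\,\abs{\hess U}\qquad\text{on }M\setminus S.
\]

For $0\leq t\leq T$ put $\varphi_t=\int_1^2P_{T-t+s}\rho\,ds$. Then $\abs{\nabla\varphi_t}\leq1$ and $(\partial_t+\Delta_f)\varphi_t=0$. By the Bochner formula, $(\partial_t+\Delta_f)\abs{\nabla\varphi_t}^2\geq2\abs{\hess\varphi_t}^2$. So \eqref{dynkin} gives
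\begin{equation}\label{phi}
\int_0^TP_t\abs{\hess\varphi_t}^2(q)\,dt\leq\frac12.
\end{equation}
Also $\Delta_f\varphi_t=P_{T-t+1}(P_1\rho-\rho)\leq\alpha$, by \eqref{Prho}. Using this bound on $S$ and the bound for $\abs{\nabla f}$ outside $S$, we obtain
\[
\Delta_f\varphi_t\leq\sqrt n\,\abs{\hess\varphi_t}+2\sqrt n\,\abs{\hess U}+\alpha1_S.
\]
Now $P_t(\Delta_f\varphi_t)(q)=\Lambda(T+2)-\Lambda(T+1)$ for every $t$. Apply $P_t$ to the last inequality, evaluate at $q$, and average over $t\in[0,T]$. By \eqref{U}, \eqref{phi} and the Cauchy-Schwarz inequality,
\[
\Lambda(T+2)-\Lambda(T+1)\leq\frac{C(n)}{\sqrt T}+\frac\alpha T\int_0^TP_t1_S(q)\,dt.
\]
The right side tends to $0$ as $T\to\infty$, so $\ell=0$. By \eqref{speedestimate} every element of $\mathcal H$ is then constant, which is a contradiction.
\end{proof}

\section{Proof of Theorem 5}

We take a unit drift in the direction of the first coordinate $x$. We add a convex wall that pushes the diffusion back into a region of half-width about $2\sqrt{x\log\log x}$. The region is wide enough for the transverse coordinates to survive as $f$-harmonic functions, and the wall limits their growth outside it.

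\begin{proof}[Proof of Theorem~\ref{example}]
We first construct the region. Let $\nu$ be the probability measure
\[
d\nu=\frac{d\lambda}{\lambda\log(1/\lambda)\,(\log\log(1/\lambda))^2},\qquad0<\lambda<e^{-e}.
\]
Let $m=m(\lambda)=\frac12(1-\sqrt{1-4\lambda^2})$. Then $m=\lambda^2+m^2$ and $0<m\leq2\lambda^2$, so $m\leq\lambda^2+4\lambda^4$. On $\R^2$ define
\[
\Theta(x,y)=\int e^{-mx}\cosh(\lambda y)\,d\nu(\lambda),\qquad K=\{\Theta\leq1\}.
\]
The function $\Theta$ is smooth, convex, decreasing in $x$, even in $y$ and increasing in $\abs y$. Also $\Theta(0,0)=1$, and $\Theta(x,0)\to0$ as $x\to\infty$. So $K$ is a closed convex subset of $\{x\geq0\}$ that contains the origin. It is symmetric in $y$ and is mapped into itself by translations to the right.

We claim that for every $c>2$ there is a constant $C_c$ with
\begin{equation}\label{width}
\abs y\leq c\Psi(x)+C_c\qquad\text{for all }(x,y)\in K.
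\end{equation}
Let $x$ be large, $y=c\sqrt{x\log\log x}$, and $I=[y/(2x),\,y/(2x)+x^{-1/2}]$. For $\lambda\in I$,
\[
\lambda y-mx\geq\frac{y^2}{4x}-x\Big(\lambda-\frac y{2x}\Big)^2-4\lambda^4x\geq\frac{c^2}4\log\log x-2.
\]
Moreover $\nu(I)\geq C^{-1}(\log x)^{-1}(\log\log x)^{-5/2}$. Hence
\[
\Theta(x,y)\geq C^{-1}(\log x)^{c^2/4-1}(\log\log x)^{-5/2},
\]
which exceeds $1$ for large $x$. The monotonicity of $\Theta$ in $x$ and in $\abs y$ now gives \eqref{width}.

Next we define the potential. Let $K_1$ be the closed $1$-neighborhood of $K$. Let $V_0$ be the convolution of $\dist(\cdot,K_1)^2$ with a nonnegative radial mollifier supported in the unit disc. Then $V_0$ is smooth, nonnegative and convex, with bounded Hessian. It is even in $y$ and vanishes on $K$. It satisfies
\begin{equation}\label{V0}
\partial_xV_0\leq0,\qquad y\,\partial_yV_0\geq0,\qquad\nabla V_0=0\text{ on }K,\qquad V_0\geq\dist(\cdot,K_1)^2,
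\end{equation}
the last by Jensen's inequality. On $\R^n$, with points $\zeta=(x,y_1,\dots,y_{n-1})$ and $q=0$, set
\[
V=\sum_{i=1}^{n-1}V_0(x,y_i),\qquad f=-x+V.
\]
Then $f$ is convex with bounded Hessian, so $Ric_f\geq0$. We have $\Delta_f=\Delta+\partial_x-\inner{\nabla V}{\nabla\,\cdot\,}$. Since $e^{-f}\leq e^r$, we also have $h\leq1$.

We now give three barriers on the half-space $N=\{y_1>0\}$. The first is
\[
\underline u=\int_0^{y_1}\big(1-\Theta(x,s)\big)\,ds=y_1-\int e^{-mx}\frac{\sinh(\lambda y_1)}{\lambda}\,d\nu(\lambda).
\]
The choice of $m$ gives $(\Delta+\partial_x)\underline u=0$, and $\partial_x\underline u\geq0$ on $N$. Therefore, by \eqref{V0},
\[
\Delta_f\underline u=-\partial_xV\,\partial_x\underline u+\partial_yV_0(x,y_1)\big(\Theta(x,y_1)-1\big)\geq0\qquad\text{on }N.
\]
The second is $y_1$, which satisfies $\Delta_fy_1=-\partial_yV_0(x,y_1)\leq0$ and $\underline u\leq y_1$ on $N$.

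The third is $\Psi(r)$. Since $V$ is convex and $V(0)=0$, we have $\inner{\nabla V}{\zeta}\geq V$. Thus
\[
\Delta_fr=\frac{n-1+x-\inner{\nabla V}{\zeta}}{r}\leq0\qquad\text{on }\{V>n+r\}.
\]
As $\Psi$ is increasing and concave, $\Delta_f\Psi(r)\leq0$ on the same set. Where $V\leq n+r$, the point $(x,y_1)$ lies within $1+\sqrt{n+r}$ of $K$. Its nearest point in $K$ has norm at most $r$, because $K$ is convex and contains $0$. We combine this with \eqref{width} and $\sqrt r=o(\Psi(r))$, and we also use $1-\Theta\leq1_K$. It follows that for each $c>2$ there is $C_c'>0$ such that
\begin{equation}\label{upper}
y_1\leq c\Psi(r)+C_c'\ \text{ on }\{V\leq n+r\},\qquad\underline u\leq c\Psi(r)+C_c'\ \text{ on }\overline N.
\end{equation}

Let $v_j$ solve $\Delta_fv_j=0$ on $B(0;j)$, with boundary values that are odd in $y_1$ and equal to $\underline u^+$ for $y_1\geq0$. Since $f$ is even in $y_1$, the solution $v_j$ is odd in $y_1$. The maximum principle on $N\cap B(0;j)$ gives $\underline u^+\leq v_j\leq y_1$ there. By \eqref{upper}, the inequality $v_j\leq c\Psi(r)+C_c'$ holds on the part of this half-ball where $V\leq n+r$, and on the whole boundary of the remaining part. So it holds throughout the half-ball, again by the maximum principle.

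By interior estimates, a subsequence of $v_j$ converges locally to an $f$-harmonic function $u_1$ on $\R^n$. It is odd in $y_1$ and satisfies
\[
\underline u^+\leq u_1\leq c\Psi(r)+C_c'\qquad\text{on }N,\text{ for every }c>2.
\]
By oddness, $u_1^+$ and $u_1^-$ give the same value $A$ of the upper limit in the theorem, and $A\leq2$. On the $x$-axis $u_1=\underline u=0$, so there $\partial_{y_1}u_1\geq1-\Theta(x,0)$, which tends to $1$ as $x\to\infty$. Theorem~\ref{gradient} now gives
\[
1\leq\sup\abs{\nabla u_1}\leq\tfrac12A\sqrt h\leq1.
\]
Hence $\sup\abs{\nabla u_1}=1$, $A=2$ and $h=1$.

Define $u_i$ from $u_1$ by interchanging $y_1$ and $y_i$. Then $u_i$ vanishes on $\{y_i=0\}$ and is nonconstant on the $(x,y_i)$-plane. So $u_1,\dots,u_{n-1}$ are linearly independent modulo constants.
\end{proof}

\begin{remark}
The rate in Theorem~\ref{liouville} remains optimal when $\abs{\nabla f}$ is bounded. Take $n=2$, let $d=\dist(\cdot,K_1)$, and let $V$ be the mollification of $d$ instead of $d^2$. Then $\abs{\nabla f}\leq2$, and the first two barriers are unchanged. We have $d\leq V\leq d+1$ and $V\leq r$. On $\{d\geq10\}$, the inequality $\Delta d\leq1/d$ gives $\Delta V\leq\frac19$, and convexity gives $\abs{\nabla V}\geq(d-1)/d\geq\frac9{10}$. So on this set $\Delta_fV\leq-\frac12$ and $\Delta_fr\leq2$. Thus $\Psi(r+4V)$ is $f$-superharmonic there and can replace $\Psi(r)$ in the proof. This produces a nonconstant $f$-harmonic function of growth $O(\sqrt{r\log\log r})$. Products with $\R^{n-2}$ give examples in higher dimensions.
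\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
If (b) fails, the function $u_1$ of Theorem~\ref{example} is $O(\omega(r)\sqrt r)$, so (a) fails. Suppose (b) holds, and choose $R_j\to\infty$ with $\omega(R_j)=o(\sqrt{\log\log R_j})$. Let $u$ be as in (a) and let $p\in M$. For large $j$ we have $B(p;R_j/2)\subset B(q;R_j)$, so $\abs u\leq C\omega(R_j)\sqrt{1+d(p,\cdot)}$ on the smaller ball, with $C$ independent of $j$. Theorem~\ref{local}, with base point $p$ and $R=R_j/4$, gives $\nabla u(p)=0$ in the limit $j\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Br} K. Brighton, A Liouville-type theorem for smooth metric measure spaces, \emph{J. Geom. Anal.} 23 (2013), 562--570. arXiv:1006.0751.
\bibitem{CY} S. Y. Cheng and S. T. Yau, Differential equations on Riemannian manifolds and their geometric applications, \emph{Comm. Pure Appl. Math.} 28 (1975), 333--354.
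\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{KLLS} K. Kuwae, S. Li, X.-D. Li and Y. Sakurai, Liouville theorem for $V$-harmonic maps under non-negative $(m,V)$-Ricci curvature for non-positive $m$, arXiv:2309.06820.
\bibitem{Law} M. B. Law, Drift-harmonic functions with polynomial growth on asymptotically paraboloidal manifolds, arXiv:2501.05119.
\bibitem{LW} F. Ledrappier and X. Wang, An integral formula for the volume entropy with applications to rigidity, \emph{J. Differential Geom.} 85 (2010), 461--477.
\bibitem{Li} P. Li, Large time behavior of the heat equation on complete manifolds with non-negative Ricci curvature, \emph{Ann. of Math.} 124 (1986), 1--21.
\bibitem{LT} P. Li and L.-F. Tam, Linear growth harmonic functions on a complete manifold, \emph{J. Differential Geom.} 29 (1989), 421--425.
\bibitem{Lin} S. Lincastri, Gradient estimates and Liouville properties for the drifted Laplacian, arXiv:2512.07389.
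\bibitem{MW} O. Munteanu and J. Wang, Smooth metric measure spaces with non-negative curvature, \emph{Comm. Anal. Geom.} 19 (2011), 451--486. arXiv:1103.0746.
\bibitem{RS} H. Robbins and D. Siegmund, Boundary crossing probabilities for the Wiener process and sample sums, \emph{Ann. Math. Statist.} 41 (1970), 1410--1429.
\bibitem{Wang} F.-Y. Wang, \emph{Analysis for Diffusion Processes on Riemannian Manifolds}, World Scientific, 2014.
\bibitem{WW} G. Wei and W. Wylie, Comparison geometry for the Bakry-Emery Ricci tensor, \emph{J. Differential Geom.} 83 (2009), 377--405.
\bibitem{Wu} J.-Y. Wu, Liouville property for $f$-harmonic functions with polynomial growth, arXiv:1610.03923.
\bibitem{Yau} S. T. Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 28 (1975), 201--228.
\end{thebibliography}
\end{document}
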